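\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem*{Thm*}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Nonconvex conservation laws in periodic media]{Large time behavior of 1-D nonconvex scalar conservation laws and Hamilton--Jacobi equations in periodic media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the large time behavior of bounded space-periodic solutions of 1-D scalar conservation laws whose flux is periodic in space and time, with no convexity or nondegeneracy assumption. Every such solution converges in $L^1$ to a time-periodic solution or to a quasi-periodic one with two frequencies. For a time-independent flux the limit is steady or time-periodic, and under a weak nondegeneracy condition we characterize the fluxes for which it is always steady.
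\end{abstract}

\maketitle

\section{Introduction}

We are concerned with the scalar conservation law
\begin{equation}\label{cl}
\p_t u+\p_x f(x,t,u)=0,\quad x\in\R,\ t>0,\qquad u|_{t=0}=u_0,
\end{equation}
where the flux $f(x,t,p)$ and the datum $u_0\in L^\infty(\R)$ are $1$-periodic in $x$. The mean
\[
P=\int_0^1u_0(x)\,dx
\]
is conserved, and a primitive $U$ of $u$ solves the Hamilton--Jacobi equation
\begin{equation}\label{hj}
\p_tU+f(x,t,\p_xU)=0.
\end{equation}
Our aim is to describe $u$ and $U$ as $t\to\infty$ when $f$ is periodic in $t$, or independent of $t$, and is not convex in $p$.

For a flux $f=f(p)$ the answer is known. If $f''>0$, the solution tends to its mean at the rate $t^{-1}$, see Glimm and Lax \cite{GL}. Decay persists under much weaker nonlinearity conditions \cite{D13}, and Panov \cite{P} proved convergence to a traveling wave for an arbitrary flux.

For a flux depending on $x$, the theory rests on convexity. If $f(x,p)$ is strictly convex and superlinear in $p$, the solutions of \eqref{hj} converge to steady states, up to a linear drift, in every dimension; see Fathi \cite{F}, and also \cite{NR,R}. Time-periodic forcing was studied by Jauslin, Kreiss and Moser \cite{JKM} and by E \cite{E}. Fathi and Mather \cite{FM} showed that a solution need not acquire the period of the equation. Bernard \cite{Be} and Bernard and Roquejoffre \cite{BR} proved that on the circle it always acquires a multiple of that period. For the randomly forced Burgers equation, all solutions with the same mean approach each other \cite{EKMS}.

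Much less is known without convexity. Barles and Souganidis \cite{BS1} and Barles, Ishii and Mitake \cite{BIM} obtained convergence for time-independent Hamiltonians under structure conditions that replace strict convexity, and convergence is false in general \cite{BS2}. To our knowledge, it has remained open, even on the circle, what the solutions do for a general nonconvex flux.

This paper answers that question. We show that every bounded solution converges in $L^1$ to an entire solution, whose time dependence is governed by the effective flux $F$. If $F$ is not affine near $P$, the limit has period $1$ and depends only on $P$. If $F$ is affine near $P$, its slope is the only other frequency that can appear, see Theorem \ref{thmper}. For a time-independent flux this gives a theorem of Poincar\'e--Bendixson type, see Theorem \ref{thmaut}, and a criterion for convergence to steady states in terms of the Hamiltonian flow, see Theorem \ref{thmiff}. One part of the argument allows an arbitrary dependence on time, see Theorem \ref{thmsync}.

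The method grows out of the work of Xin, Yuan and Yuan \cite{XYY} on periodic perturbations of shocks for a convex flux $f(p)$. They use the divides of Dafermos \cite{D}, which start at the minimum points of the primitive of $u_0-P$ and never end. Their solution consists of two periodic solutions joined along a curve, and Green's formula between two divides locates that curve. In our setting divides need not exist, and constants are not solutions. We therefore compare the solution with its own time translates. In the limit $t\to\infty$ these translates can be cut and joined along level sets of differences of primitives. Such level sets take the place of divides, and Green's formula shows that all of them travel at the same mean speed.

Finally, we examine the forced equation, where $f=h(p)+b(x)$. We prove convergence to steady states for a large class of nonconvex polynomials $h$, and show that it can fail for an analytic $h$ that is affine on no interval.

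\section{Statement of main results}

For comparison, we first recall the result of \cite{Be,BR} in the convex case. It is not used below.

\begin{Thm*}
Let $f$ be smooth, $1$-periodic in $x$ and $t$, and superlinear in $p$, with $f_{pp}>0$ and with a complete Hamiltonian flow. Then for every solution there is a constant $c$ such that $U+ct$ is uniformly asymptotic to a function that is periodic in $t$, with an integer period.
\end{Thm*}

Throughout the paper we make the following assumption.
\begin{itemize}
\item[(H)] The flux $f$ is $1$-periodic in $x$. On each set $\R^2\times[-K,K]$ it is bounded, uniformly continuous, and Lipschitz with respect to at least one of the variables $x$ and $t$.
\end{itemize}
In particular, every continuous flux $f(x,p)$ that is periodic in $x$ is allowed.

By a \emph{solution} with mean $P$ we mean a function $u=\p_xU$, where $U$ is a viscosity solution of \eqref{hj} that is Lipschitz on bounded time intervals and satisfies $U(x+1,t)=U(x,t)+P$. For a smooth flux this is the entropy solution of Kruzhkov \cite{K}, since both notions arise as the vanishing viscosity limit. The \emph{potential} $U$ is determined by $u$ up to a constant, and is always denoted by the corresponding capital letter. A solution is \emph{bounded} if $\sup_t\|u(t)\|_\infty<\infty$, \emph{entire} if it is defined for all $t\in\R$, and a \emph{steady state} if it does not depend on $t$. We write $\|\cdot\|$ for the norm of $L^1(0,1)$.

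If $f$ is $1$-periodic in $t$ and $P$ is the mean of a bounded solution, the \emph{effective flux}
\begin{equation}\label{F}
F(P)=-\lim_{t\to\infty}\frac{U(0,t)}{t}
\end{equation}
exists and depends only on $P$, see Lemma \ref{lemF}. It is the effective Hamiltonian of \cite{LPV}. We say that $F$ is \emph{affine near} $P$ if it is defined and affine in a neighborhood of $P$.

Our results are the following.

\begin{Thm}\label{thmper}
Suppose that $f$ is $1$-periodic in $t$, and let $u$ be a bounded solution with mean $P$. Then there is a bounded entire solution $w$, with a potential $W$, such that
\begin{equation}\label{conv}
\|u(t)-w(t)\|+\|U(t)-W(t)\|_\infty\to0\quad\text{as }t\to\infty.
\end{equation}
Moreover:
\begin{enumerate}
\item[(i)] If $F$ is not affine near $P$, then $w$ is $1$-periodic in $t$, and it is the same for all bounded solutions with mean $P$.
\item[(ii)] If $F$ is affine near $P$ with a rational slope $l/q$, where $l$ and $q\ge1$ are integers, then $w$ is $q$-periodic in $t$.
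\item[(iii)] If $F$ is affine near $P$ with an irrational slope $\rho$, then
\[
W(x,t)=Px-F(P)t+\Phi(x,t,\rho t),
\]
where $\Phi$ is Lipschitz and $1$-periodic in each of its three variables.
\end{enumerate}
\end{Thm}

\begin{Thm}\label{thmsync}
Assume only {\rm(H)}. Let $u$ and $v$ be solutions with mean $P$ that lie between two bounded solutions, and suppose that
\[
\lim_{t\to\infty}\|u(t)-v(t)\|=2m>0.
\]
Then every $Q\in[P-m,P+m]$ is the mean of a bounded solution. There is a function $\xi$ such that, for each such $Q$ and each solution $z$ with mean $Q$,
\[
Z(0,t)=V(0,t)-(Q-P)\,\xi(t)+o(t).
\]
In particular, if the limits \eqref{F} exist, then $F$ is affine on $[P-m,P+m]$.
\end{Thm}

\begin{Thm}\label{thmaut}
Suppose that $f=f(x,p)$ is continuous and that $|f(x,p)|\to\infty$ as $|p|\to\infty$, uniformly in $x$. Then every solution is bounded and satisfies \eqref{conv}. If $F$ is affine near $P$ with a slope $\rho\ne0$, the limit $w$ has period $1/|\rho|$ in $t$. In all other cases $w$ is a steady state.
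\end{Thm}

An \emph{isochronous band} for $f\in C^2$ is a $C^2$ function $v(x,E)$, defined for $E$ in an open interval and $1$-periodic in $x$, such that
\[
f(x,v(x,E))=E,\qquad \int_0^1\frac{dx}{f_p(x,v(x,E))}\ \text{ does not depend on }E.
\]
The graphs of $v(\cdot,E)$ are then closed orbits of the Hamiltonian flow with a common period.

\begin{Thm}\label{thmiff}
In the setting of Theorem \ref{thmaut}, let $f\in C^2$. If $f$ has an isochronous band, then some solution does not converge to a steady state. The converse holds provided that the set of values of $f$ on $\{f_p=f_{pp}=0\}$ contains no open interval.
\end{Thm}

\begin{Thm}\label{thmforced}
Let $f=h(p)+b(x)$, with $b$ continuous.
\begin{enumerate}
\item[(i)] If $h$ is a polynomial of degree at least $2$, and $h'$ changes sign at each of its real zeros, then every solution converges to a steady state.
\item[(ii)] For $b=\cos2\pi x$ there is a real-analytic $h$, affine on no interval, for which \eqref{cl} has a time-periodic solution that is not steady.
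\end{enumerate}
\end{Thm}

\begin{Rem}
\begin{enumerate}
\item The flux $f=\rho p$ shows that (ii) and (iii) of Theorem \ref{thmper} cannot be improved. The interval in Theorem \ref{thmsync} is also optimal: take a flux $f(p)$ that is affine exactly on $[P-m,P+m]$, and two opposite square waves with values $P\pm m$.
\item Theorem \ref{thmforced}(i) covers, for example, $h=(p^2-1)^2$ and $h=p^3-p$.
\item For a time-dependent flux, boundedness is a hypothesis. By Theorem \ref{thmbound}, it holds for all solutions if $f=h(p)+b(x,t)$, with $h$ any polynomial of degree at least $2$ and $b$ bounded and Lipschitz.
\item We do not obtain a rate of convergence.
\end{enumerate}
\end{Rem}

The paper is arranged as follows. Section 3 collects the facts on level sets, gluing and Green's formula that we need. Theorems \ref{thmper} and \ref{thmsync} are proved in Section 4, and Theorems \ref{thmaut} and \ref{thmiff} in Section 5. Section 6 treats the forced equation, and Appendix A contains the bound for polynomial fluxes.

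\section{Preliminary: level sets and divides}

We start with standard properties of viscosity solutions, see \cite{CL,B}.

\begin{Prop}\label{propstd}
\begin{enumerate}
\item[(i)] If $U$ is a subsolution and $V$ a supersolution of \eqref{hj}, both Lipschitz on $\R\times[s,t]$, then $U-V\le\sup_x(U-V)(x,s)$ on this strip.
\item[(ii)] Locally uniform limits of viscosity solutions are viscosity solutions, and Lipschitz viscosity solutions satisfy \eqref{hj} almost everywhere.
\item[(iii)] Given $K$, one can change $f$ for $|p|>K$, keeping {\rm(H)}, so that every bounded periodic datum, prescribed at any time, gives a solution.
\end{enumerate}
\end{Prop}

In (iii) one truncates $p$ at $\pm K$ if $f$ is Lipschitz in $x$. If $f$ is Lipschitz in $t$, one also adds $(|p|-K)^+$. The Lipschitz bound then follows by comparing $U$ with its translates in $x$ or in $t$, respectively. The change does not affect solutions with $|u|\le K$. We make it tacitly, with $K$ a bound for the given solutions on the time interval considered.

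The next lemma replaces backward characteristics. It is the argument behind Matano's lap number \cite{M}, carried over to viscosity solutions.

\begin{Lem}\label{lempath}
Let $u,v$ be solutions on $[s,t]$ and $D=U-V$. If $D(x,t)>k$, then $(x,t)$ is joined to $\R\times\{s\}$ by a path in $\R\times[s,t]$ on which $D>k$. The same holds with $<$ in place of $>$.
\end{Lem}

\begin{proof}
Let $O$ be the component of $\{D>k\}$ in the strip that contains $(x,t)$. It is relatively open, hence path connected. Put $\widetilde U=U$ on $O$ and $\widetilde U=V+k$ elsewhere. This function is Lipschitz, since $D=k$ on the relative boundary of $O$.

It is also a subsolution. This is clear in $O$. At any other point, a test function that touches $\widetilde U$ from above also touches $V+k$ from above, because $\widetilde U\ge V+k$. If $O$ did not meet $\R\times\{s\}$, Proposition \ref{propstd}(i) would give $\widetilde U\le V+k$, which is false at $(x,t)$. For the last statement, exchange $u$ and $v$.
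\end{proof}

By the Jordan curve theorem, two disjoint paths across the strip have their end points in the same order at the top and at the bottom.

\begin{Lem}\label{lemcon}
Let $u,v$ be solutions on $[s,\infty)$.
\begin{enumerate}
\item[(i)] If $u(s)\le v(s)$, then $u(t)\le v(t)$ for $t>s$.
\item[(ii)] The distance $\|u(t)-v(t)\|$ is nonincreasing. If it is constant, then $\max(u,v)$ and $\min(u,v)$ are solutions.
\item[(iii)] If $\|U(t)-V(t)\|_\infty\to0$, then $\|u(t)-v(t)\|\to0$.
\end{enumerate}
\end{Lem}

\begin{proof}
Put $D=U-V$.

(i) Suppose that $x_1<x_2$ and $D(x_1,t)<k<D(x_2,t)$. The two paths given by Lemma \ref{lempath} are disjoint. They end at points $y_1<y_2$ with $D(y_1,s)<D(y_2,s)$, although $D(\cdot,s)$ is nonincreasing.

(ii) We argue as Crandall and Tartar \cite{CT}. Let $z$ be the solution with $z(s)=\max(u,v)(s)$. By (i), $z\ge\max(u,v)$. Since the means are conserved,
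\begin{equation}\label{defect}
\int_0^1\big(z-\max(u,v)\big)(x,t)\,dx=\tfrac12\big(\|u(s)-v(s)\|-\|u(t)-v(t)\|\big).
\end{equation}
Thus the right side is nonnegative, and if it vanishes for all $t$ then $z=\max(u,v)$. Any later time can serve as $s$, and the minimum is treated in the same way.

(iii) The two means are equal, so $D$ is periodic in $x$. Let $D_\delta$ be the truncation of $D$ at $\pm\delta$. We claim that the total variation of $D_\delta(\cdot,t)$ over a period is at most that of $D_\delta(\cdot,s)$.

If the former is positive, it is the supremum of the sums $2\sum_{i=1}^{2n}(-1)^iD_\delta(x_i,t)$. Here $x_1<\dots<x_{2n+1}=x_1+1$, and the values $D_\delta(x_i,t)$ go strictly up and down in turn, with the maxima at even $i$. For $i\le2n$, Lemma \ref{lempath} gives a path from $(x_i,t)$ to a point $(y_i,s)$ on which $(-1)^i(D-D(x_i,t))>-\e$. For $i=2n+1$ we take the translate of the first path. If $\e$ is small, consecutive paths are disjoint, so $y_1<\dots<y_{2n+1}=y_1+1$. Hence the variation at time $s$ is at least the sum minus $4n\e$, and the claim follows.

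For large $t$ we have $|D(\cdot,t)|<\delta$, and therefore
\[
\|u(t)-v(t)\|\le\int_0^1|\p_xD(x,s)|\,\mathbf 1_{\{|D(x,s)|<\delta\}}\,dx.
\]
The right side tends to $0$ with $\delta$, since $\p_xD=0$ a.e.\ on $\{D(\cdot,s)=0\}$.
\end{proof}

\begin{Def}
If $u\le v$ are bounded solutions, we call $M=V-U$ the \emph{layer} between them. Its \emph{density} is $M_x=v-u$, and its \emph{mass} is $m=\int_0^1M_x\,dx$.
\end{Def}

Let the solutions in question be bounded by $K$, and let $\omega$ be a concave modulus of continuity of $f$ in $p\in[-K,K]$. Then $|M_t|\le\omega(M_x)$ a.e. Put $\omega_1(r)=2K\omega(r)+r\,\omega(2K)$.

The next two lemmas come from Green's formula for the identity
\begin{equation}\label{jac}
A_tB_x-A_xB_t=\p_t(AB_x)-\p_x(AB_t),
\end{equation}
which is also the basis of the div-curl lemma \cite{T}. For Lipschitz functions its integrated forms follow by mollification. The first lemma says that layers which do not overlap travel together.

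\begin{Lem}\label{lemgreen}
If $A,B$ are layers with masses $a,b$, then
\[
\Big|\big[\,bA(0,\cdot)-aB(0,\cdot)\big]_s^T\Big|\le ab+\int_s^T\omega_1\Big(\int_0^1\min(A_x,B_x)\,dx\Big)dt.
\]
\end{Lem}

\begin{proof}
The integral of \eqref{jac} over $[0,1]\times[s,T]$ equals
\[
\Big[\int_0^1AB_x\,dx-aB(0,\cdot)\Big]_s^T,
\]
and $0\le\int_0^1AB_x\,dx-bA(0,\cdot)\le ab$. On the other hand,
\[
|A_tB_x-A_xB_t|\le\omega(A_x)B_x+A_x\,\omega(B_x)\le\omega_1(\min(A_x,B_x)).
\]
Jensen's inequality completes the proof.
\end{proof}

The second lemma says that a solution which takes only the two values $u$ and $v$ switches between them along level sets of $V-U$, at levels that do not change with time. These level sets are our divides.

\begin{Lem}\label{lemdivide}
Let $u\le z\le v$ be bounded entire solutions with $z\in\{u,v\}$ a.e. Let $M=V-U$ have mass $m>0$, and let $A=Z-U$ have mass $a$. Then $A=\varphi(M)$, where $\varphi$ is nondecreasing and $1$-Lipschitz, and $\varphi(r+m)=\varphi(r)+a$.
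\end{Lem}

\begin{proof}
For each $t$ we have $0\le A_x\le M_x$, and $M(\cdot,t)$ maps $\R$ onto $\R$. Hence $A(\cdot,t)=\varphi^t(M(\cdot,t))$ for a function $\varphi^t$ with the stated properties.

At almost every point, $(A_x,A_t)$ equals either $(0,0)$ or $(M_x,M_t)$. So $A_tM_x-A_xM_t=0$. Let $\zeta\in C_c^\infty(\R)$, and integrate \eqref{jac} over a horizontal strip, with $B=\int_0^M\zeta(r)\,dr$. It follows that
\[
\int_\R A\,\zeta(M)M_x\,dx=\int_\R\varphi^t(r)\zeta(r)\,dr
\]
is independent of $t$. Thus $\varphi^t$ is independent of $t$.
\end{proof}

We close this section with the existence of the effective flux.

\begin{Lem}\label{lemF}
Let $f$ be $1$-periodic in $t$ and let $u$ be a bounded solution with mean $P$. Then the limit \eqref{F} exists and depends only on $P$. For every integer $k\ge1$,
\begin{equation}\label{rot}
|U(x,t+k)-U(x,t)+kF(P)|\le\|u(t+k)-u(t)\|.
\end{equation}
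\end{Lem}

\begin{proof}
Fix $t$, and let $\alpha_k$ and $\beta_k$ be the minimum and the maximum of $U(\cdot,t+k)-U(\cdot,t)$. Comparing $U$ with its integer time translates shows that $\alpha_k$ is superadditive and $\beta_k$ is subadditive. Moreover $\beta_k-\alpha_k\le\|u(t+k)-u(t)\|$, which is bounded. Hence $\alpha_k/k$ and $\beta_k/k$ have a common limit $-F(P)$, and $\alpha_k\le-kF(P)\le\beta_k$. As $\p_tU$ is bounded, this gives \eqref{F} and \eqref{rot}. The potentials of two solutions with the same mean have a bounded difference, by Proposition \ref{propstd}(i).
\end{proof}

\section{Proof of Theorems \ref{thmper} and \ref{thmsync}}

We begin with Theorem \ref{thmsync}, which is needed for the other result.

\begin{proof}[Proof of Theorem \ref{thmsync}]
Put $m_s=\frac12\|u(s)-v(s)\|$. Then $m_s$ decreases to $m$, and both $(u-v)^+$ and $(v-u)^+$ have integral $m_s$ at time $s$.

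Fix $s\ge0$. Let $z_+$ and $z_-$ be the solutions that equal $\max(u,v)$ and $\min(u,v)$ at time $s$. They lie between the two given bounded solutions, so they have a bound $K$ independent of $s$. By \eqref{defect} and its analogue for the minimum, the function
\[
r=\big(z_+-\max(u,v)\big)+\big(\min(u,v)-z_-\big)\ge0
\]
satisfies $\int_0^1r\,dx\le2(m_s-m)$ for $t\ge s$.

For $0\le c\le m$, let $y_+$ and $y_-$ be the solutions that equal
\[
v+\frac{c}{m_s}(u-v)^+\quad\text{and}\quad v-\frac{c}{m_s}(v-u)^+
\]
at time $s$. Their means are $P\pm c$, and $z_-\le y_-\le v\le y_+\le z_+$. The choice $s=0$ proves the first assertion.

Both $y_+-v$ and $z_+-v$ are at most $(u-v)^++r$. Both $v-y_-$ and $z_+-u$ are at most $(v-u)^++r$. Hence
\[
\min(y_+-v,\;z_+-u)\le r,\qquad\min(v-y_-,\;z_+-v)\le r.
\]
Apply Lemma \ref{lemgreen} to these two pairs of layers, and put $\xi_s(t)=(V-Z_+)(0,t)/m_s$. Potentials with the same mean have a bounded difference. Thus, for every solution $z$ with mean $Q=P\pm c$,
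\begin{equation}\label{approx}
\limsup_{t\to\infty}\frac1t\big|(Z-V)(0,t)+(Q-P)\xi_s(t)\big|\le\e_s:=\frac{\omega_1(2(m_s-m))}{m}.
\end{equation}
Now fix a solution $z_*$ with mean $P+m$, and define $\xi(t)=(V-Z_*)(0,t)/m$. By \eqref{approx}, $\limsup|\xi-\xi_s|/t\le\e_s/m$. So \eqref{approx} holds with $\xi$ and $2\e_s$ in place of $\xi_s$ and $\e_s$. Letting $s\to\infty$ finishes the proof.
\end{proof}

In the rest of this section $f$ is $1$-periodic in $t$. The \emph{speed} of a layer between solutions with means $P'<P''$ is $(F(P'')-F(P'))/(P''-P')$. By Lemma \ref{lemgreen}, two layers of positive mass have the same speed if the product of their densities is zero.

\begin{Lem}\label{lemaffine}
Let $\cR$ be a set of bounded entire solutions that is closed under $\max$ and $\min$. Let $w_0,\dots,w_{N-1}\in\cR$ have mean $P$ and not be all equal. Then $F$ is defined and affine on the interval between the means of $\min_iw_i$ and $\max_iw_i$, and $P$ is interior to this interval.
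\end{Lem}

\begin{proof}
The distance between two members of $\cR$ is constant, because their maximum has a constant mean. If $w_i\ne w_0$, Theorem \ref{thmsync} shows that $F$ is affine on $[P-m,P+m]$, where $2m=\|w_i-w_0\|>0$. Put $\rho=F'(P)$. The layer between $w_i$ and $\max(w_0,w_i)$ then has density $(w_0-w_i)^+$, mass $m$ and speed $\rho$.

Let $y_i=\max(w_0,\dots,w_i)$ have mean $Q_i$, and let $Q_{i-1}<Q\le Q_i$. A suitable convex combination of $y_{i-1}(0)$ and $y_i(0)$ gives a solution $y$ with mean $Q$ and $y_{i-1}\le y\le y_i$. The density $y-y_{i-1}$ vanishes where $w_i\le w_0$. So the layer between $y_{i-1}$ and $y$ has speed $\rho$, that is,
\[
F(Q)-F(Q_{i-1})=\rho\,(Q-Q_{i-1}).
\]
This proves the assertion to the right of $P=Q_0$. On the left, use minima and the densities $(w_i-w_0)^+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmper}]
Let $|u|\le K$. Subtracting a constant from $f$, we may assume $F(P)=0$.

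\smallskip
\textbf{Step 1. The limit.} We use the classical description of limit sets of contractions \cite{DS}. Let $S$ be the time-one map of \eqref{hj}, which is nonexpansive in the uniform norm. By \eqref{rot}, the sequence $U(\cdot,n)$ is precompact in this norm. Let $G$ be its set of limit points. Then $G$ is compact and $SG=G$. A nonexpansive map of a compact metric space onto itself is an isometry, so $S$ is a bijective isometry of $G$.

Every forward orbit is dense in $G$. Indeed, if $U(\cdot,n)$ is $\e$-close to $g\in G$, and $U(\cdot,n')$ is $\e$-close to $\tilde g\in G$ with $n'>n$, then $S^{n'-n}g$ is $2\e$-close to $\tilde g$. Also, the isometry group of $G$ is compact, so there are integers $n_\nu\to\infty$ such that $S^{n_\nu}$ tends uniformly to the identity on $G$.

Choose $g_n\in G$ such that $S^ng_n$ is a point of $G$ nearest to $U(\cdot,n)$, and let $g_*$ be a limit point of $(g_n)$. Then $\|U(\cdot,n)-S^ng_*\|_\infty\to0$ along a subsequence. Let $W$ be the entire solution of \eqref{hj} with $W(\cdot,n)=S^ng_*$ for $n\in\Z$. On each half-line of times it is a locally uniform limit of translates of $U$, so $|w|\le K$. Proposition \ref{propstd}(i) and Lemma \ref{lemcon}(iii) give \eqref{conv}.

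\smallskip
\textbf{Step 2. Recurrence in $L^1$.} The distance $d(g,\tilde g)=\|g'-\tilde g'\|$ is lower semicontinuous on $G\times G$ and does not increase under $S$. Therefore
\[
d(g,\tilde g)\le\liminf_\nu d(S^{n_\nu}g,S^{n_\nu}\tilde g)\le d(Sg,S\tilde g)\le d(g,\tilde g),
\]
so $S$ preserves $d$.

Given $\e>0$, the separability of $L^1$ allows us to cover $G$ by countably many closed sets of $d$-diameter at most $\e$. By Baire's theorem, one of them contains a nonempty open set $O$. The open sets $S^{-n}O$ cover $G$, and each has $d$-diameter at most $\e$. Hence $d$ is continuous.

Put $w_i(x,t)=w(x,t+i)$. The distance $\|w_N(t)-w_0(t)\|$ is nonincreasing and has the same value at all integer times. So it is a constant $\delta_N$, and $\delta_{n_\nu}\to0$.

Let $\cR$ be the set of entire solutions $y$ with $|y|\le K$ such that $\|y(t+n_\nu)-y(t)\|\to0$ for every $t$. It contains all the $w_i$. The distance between two members of $\cR$ is nonincreasing and recurrent, hence constant. By Lemma \ref{lemcon}(ii), $\cR$ is closed under $\max$ and $\min$.

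If $w_1\ne w_0$, Lemma \ref{lemaffine} shows that $F$ is affine near $P$. The bounded $1$-periodic solutions are also closed under $\max$ and $\min$, so the same conclusion holds if two distinct ones have mean $P$. This proves (i).

\smallskip
\textbf{Step 3. Cutting along divides.} Let $F$ be affine near $P$ with slope $\rho$. We claim that
\begin{equation}\label{key}
|W(x,t+k)-W(x,t)|\le2K\dist(k\rho,\Z),\qquad(x,t)\in\R^2,\ k\in\Z.
\end{equation}
It suffices to take $k\ge1$. If $w_1=w_0$, the claim follows from \eqref{rot}. Assume that $w_1\ne w_0$.

Fix $N\ge2$, and let $v_1\le\dots\le v_N$ be the values $w_0,\dots,w_{N-1}$, arranged at each point in increasing order. Each $v_j$ is obtained by finitely many operations $\max$ and $\min$, so $v_j\in\cR$. Let $P_j$ be its mean, and put
\[
M_j=V_{j+1}-V_j,\qquad m_j=P_{j+1}-P_j,\qquad z_j=\min(\max(w,v_j),v_{j+1})\in\cR.
\]
Then $\sum m_j\le2K$, and $F$ has slope $\rho$ on $[P_1,P_N]$ by Lemma \ref{lemaffine}.

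At almost every point, $w$ is one of the $v_j$. Consequently $z_j\in\{v_j,v_{j+1}\}$ a.e., and
\[
w=v_1+\sum_j(z_j-v_j),\qquad f(w)=f(v_1)+\sum_j\big(f(z_j)-f(v_j)\big),
\]
where the arguments $x,t$ of $f$ are omitted. The terms with $m_j=0$ vanish. Applying Lemma \ref{lemdivide} to the others, we obtain
\begin{equation}\label{rep}
W=V_1+\sum_j\varphi_j(M_j)+\text{const},\qquad\varphi_j(r+m_j)=\varphi_j(r)+a_j,
\end{equation}
with $0\le a_j\le m_j$ and $\sum a_j=P-P_1$.

The functions $v_j(x,t+1)$ are the values $w_1,\dots,w_N$ in increasing order. Sorting does not increase the $\ell^1$ distance, and so
\[
\sum_j|v_j(x,t+1)-v_j(x,t)|\le|w_N(x,t)-w_0(x,t)|.
\]
Hence $\sum_j\|v_j(t+k)-v_j(t)\|\le k\delta_N$, and \eqref{rot} gives
\[
\sum_j|V_j(x,t+k)-V_j(x,t)+kF(P_j)|\le k\delta_N.
\]
In particular, $\sum_j|M_j(x,t+k)-M_j(x,t)+k\rho m_j|\le2k\delta_N$. By \eqref{rep}, the difference $W(x,t+k)-W(x,t)$ is within $3k\delta_N$ of
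\[
-kF(P_1)+\sum_j\big[\varphi_j(M_j-k\rho m_j)-\varphi_j(M_j)\big].
\]
The function $\varphi_j(r)-a_jr/m_j$ is $m_j$-periodic and $1$-Lipschitz. So the $j$-th bracket is within $m_j\dist(k\rho,\Z)$ of $-k\rho a_j$. Since $F(P_1)+\rho\sum a_j=F(P)=0$, we conclude that
\[
|W(x,t+k)-W(x,t)|\le2K\dist(k\rho,\Z)+3k\delta_N.
\]
Taking $N=n_\nu\to\infty$ proves \eqref{key}.

\smallskip
\textbf{Step 4. Conclusion.} If $\rho=l/q$, then \eqref{key} with $k=q$ gives (ii). If $\rho$ is irrational, put $W^\sigma(x,t)=W(x,t+k)$ for $\sigma=k\rho\in\R/\Z$. By \eqref{key}, the map $\sigma\mapsto W^\sigma$ is Lipschitz in the uniform norm. It extends to $\R/\Z$ and satisfies $W^\sigma(x,t+1)=W^{\sigma+\rho}(x,t)$. Then (iii) holds with
\[
\Phi(x,t,\sigma)=W^{\sigma-\rho t}(x,t)-Px.\qedhere
\]
\end{proof}

\section{Proof of Theorems \ref{thmaut} and \ref{thmiff}}

In this section $f=f(x,p)$ is as in Theorem \ref{thmaut}.

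\begin{proof}[Proof of Theorem \ref{thmaut}]
Let $C$ be the maximum of $|f(x,p)|$ for $|p|\le\|u_0\|_\infty$. Comparison with $U(\cdot,0)\pm Ct$, and then with the time translates of $U$, gives $|\p_tU|\le C$. Thus $|f(x,u)|\le C$ a.e., and $u$ is bounded. The same estimate, applied to smooth truncations of $f$, gives a solution for every datum.

For any $\tau>0$, the function $u(x,\tau t)$ solves the equation with flux $\tau f$, whose effective flux is $\tau F$. If $F$ is affine near $P$ with slope $\rho\ne0$, we take $\tau=1/|\rho|$ and apply Theorem \ref{thmper}(ii) with $q=1$. In the other cases, Theorem \ref{thmper} shows that $u$ is asymptotic to a $\tau$-periodic solution for every $\tau$. The $1$-periodic limit $w$ then satisfies $\|w(t+\tau)-w(t)\|\to0$ for every $\tau$, so it is steady.
\end{proof}

A steady state $v$ has a potential $V(x)-Et$. Here $f(x,v(x))=E$ a.e., and $E$ is the value of $F$ at the mean of $v$. We call $E$ the \emph{level} of $v$. Two steady states with different levels are strictly ordered a.e. Indeed, their maximum is a steady state by Lemma \ref{lemcon}(ii), and it has only one level.

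We shall also use an elementary fact. A continuous function with no local maximum in an open interval is first strictly decreasing and then strictly increasing there, where either part may be empty.

\begin{Prop}\label{propband}
Suppose that some solution does not converge to a steady state. Then there are $\rho\ne0$, an interval $[E_1,E_2]$ with $E_1<E_2$, and steady states $v_E$ with level $E\in[E_1,E_2]$, such that:
\begin{enumerate}
\item[(i)] $v_E$ is monotone in $E$, and its mean is $E/\rho+\text{\rm const}$;
\item[(ii)] for a.e.\ $x$, the function $f(x,\cdot)$ is monotone between $v_{E_1}(x)$ and $v_{E_2}(x)$.
\end{enumerate}
\end{Prop}

\begin{proof}
Let $w$ be the limit in Theorem \ref{thmaut}. It is not steady, and it has period $\tau=1/|\rho|$. Replacing $u(x,t)$ by $u(-x,t)$ and $f(x,p)$ by $-f(-x,p)$ if necessary, we assume $\rho>0$. The bounded $\tau$-periodic solutions are closed under $\max$ and $\min$.

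\smallskip
\textbf{Step 1. The steady states.} Let $w^*(x,\theta)$, $0<\theta<1$, be the nondecreasing rearrangement of $\theta\mapsto w(x,\tau\theta)$. Let $v^N_1\le\dots\le v^N_N$ be the solutions obtained by sorting the translates $w(x,t+i\tau/N)$, $0\le i<N$.

The function $\theta\mapsto v^N_{\lceil N\theta\rceil}(x,t)$ is the rearrangement of $\theta\mapsto w(x,t+\tau\lfloor N\theta\rfloor/N)$. Rearrangement is a contraction in $L^1$, and translation is continuous in $L^1$. Hence $v^N_{\lceil N\theta\rceil}\to w^*$ in $L^1$ with respect to $(x,t,\theta)$, over one period in $x$ and $t$. Passing to a subsequence and using Proposition \ref{propstd}(ii), we see that $w^*(\cdot,\theta)$ is a steady state for a.e.\ $\theta$.

Let $P(\theta)$ be its mean. The average of $f(x,v^N_j)$ is the value of $F$ at the mean of $v_j^N$. By Lemma \ref{lemaffine}, the level of $w^*(\cdot,\theta)$ is therefore
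\[
E(\theta)=F(P)+\rho\,(P(\theta)-P),
\]
and $F$ has slope $\rho$ on $(\inf P(\theta),\sup P(\theta))$. The function $E(\theta)$ is nondecreasing. It is not constant, since $w$ is not steady. Put $I=(\inf E(\theta),\sup E(\theta))$.

Let $Q$ lie between the means of two of these steady states. The data with mean $Q$ that lie between the two states form an invariant convex set. This set is compact for the uniform convergence of primitives, and the evolution is continuous on it. Schauder's theorem gives a solution of period $2^{-n}$ for each $n$, and a limit of these is a steady state with mean $Q$. We thus obtain steady states $v_E$, $E\in I$, that satisfy (i).

\smallskip
\textbf{Step 2. A bound on the flux.} Let $E_1<E_2$ be in $I$. We claim that for a.e.\ $x$,
\begin{equation}\label{between}
E_1\le f(x,p)\le E_2\quad\text{whenever }v_{E_1}(x)\le p\le v_{E_2}(x).
\end{equation}
The change $u\to-u$, $f(x,p)\to-f(x,-p)$ exchanges the two inequalities, so we prove only the second.

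Consider the $\tau$-periodic solution $z=\min(\max(w,v_{E_1}),v_{E_2})$. Let $\widetilde E(\theta)$ be the truncation of $E(\theta)$ to $[E_1,E_2]$, extended monotonically to $[0,1]$. Since steady states are ordered, for a.e.\ $x$ the rearrangement $z^*(x,\cdot)$ satisfies
\begin{equation}\label{mono}
f(x,z^*(x,\theta))=\widetilde E(\theta)\quad\text{for a.e. }\theta.
\end{equation}
Moreover, $z(x,\cdot)$ takes each of the values $v_{E_1}(x)$ and $v_{E_2}(x)$ on a set of positive measure. In particular, \eqref{mono} gives $\p_tZ\ge-E_2$.

Suppose that the claim fails. Then there are a bounded open interval $J$ and numbers $k$ and $\kappa>0$ such that
\[
f(x,p)>E_2\quad\text{for }x\in\overline J,\ |p-k|\le\kappa,
\]
while $v_{E_1}<k<v_{E_2}$ on a subset of $J$ of positive measure. By \eqref{mono}, $|z-k|>\kappa$ a.e.\ in $J\times\R$.

For no $t_0$ does $Z(x,t_0)-kx$ have a local maximum at a point $x_0\in J$. Otherwise $Z-kx-(x-x_0)^2-(t-t_0)^2/\e$ would have local maxima at points $(x_\e,t_\e)\to(x_0,t_0)$. The time derivative of the test function is at least $-E_2$ there. The subsolution property would give $f(x_\e,k+2(x_\e-x_0))\le E_2$, which is false for small $\e$.

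It follows that $Z(x,t)-kx$ has a unique minimum point $X(t)$ on $\overline J$. The function $X$ is continuous and $\tau$-periodic. In $J$ we have $z\le k-\kappa$ to the left of $X(t)$, and $z\ge k+\kappa$ to the right. For a set of $x\in J$ of positive measure, $z(x,\cdot)$ takes values on both sides of $k$. So $X$ is not constant, and within one period it moves from a point $x''$ down to a point $x'<x''$.

Let $\theta(x)$ be the fraction of time for which $X(t)>x$, and put $e(x)=\widetilde E(\theta(x))$. The function $e$ is nonincreasing. By \eqref{mono}, for a.e.\ $x\in J$ and then for a.e.\ $t$, we have $X(t)\ne x$ and
\begin{equation}\label{sides}
-\p_tZ(x,t)\le e(x)\ \text{ if }X(t)>x,\qquad-\p_tZ(x,t)\ge e(x)\ \text{ if }X(t)<x.
\end{equation}
Choose such points $x''>y_0>\dots>y_n>x'$, with $y_{i-1}-y_i\ge(x''-x')/(2n)$. Within one period there are non-overlapping intervals $[s_i,t_i]$ during which $X$ goes from $y_{i-1}$ to $y_i$ and stays between them.

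On $[s_i,t_i]$, the difference $Z(y_{i-1},t)-Z(y_i,t)$ increases by at least $2\kappa(y_{i-1}-y_i)$. By \eqref{sides}, its derivative is at most $e(y_i)-e(y_{i-1})$. Thus
\[
\frac{\kappa(x''-x')}{n}\le(t_i-s_i)\big(e(y_i)-e(y_{i-1})\big).
\]
Take square roots, sum over $i$, and use the Cauchy--Schwarz inequality. We obtain $n\kappa(x''-x')\le\tau(E_2-E_1)$, which is false for large $n$. This proves \eqref{between}.

\smallskip
\textbf{Step 3. Monotonicity.} For a.e.\ $x$, \eqref{between} holds for all rational pairs in $I$. Fix such an $x$ and a rational pair $E_1<E_2$. Suppose that $v_{E_1}(x)\le p<p'\le v_{E_2}(x)$ and $f(x,p)>E>f(x,p')$ for some rational $E$. Then \eqref{between}, for the pairs $(E_1,E)$ and $(E,E_2)$, gives $p>v_E(x)>p'$, a contradiction. This proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmiff}]
Let $v(x,E)$ be an isochronous band, and put $\Theta(x,E)=\int_0^x\p_Ev(y,E)\,dy$. Since $\p_Ev=1/f_p$, we have $\Theta(x+1,E)=\Theta(x,E)+\tau$ for a constant $\tau\ne0$. Hence $\p_E\Theta$ is bounded for $E$ near a fixed $E_0$. For small $\e>0$, the equation
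\[
e=E_0+\e\sin\frac{2\pi(t-\Theta(x,e))}{\tau}
\]
has a unique solution $e(x,t)$. It is $C^1$, periodic in $x$ and $t$, and not constant in $t$. Differentiation gives $\p_Ev(x,e)\,\p_te+\p_xe=0$. So $u=v(x,e(x,t))$ is a classical time-periodic solution of \eqref{cl} that is not steady.

For the converse we use Proposition \ref{propband}, with $\rho>0$ as before. Choose $E\in(E_1,E_2)$ that is not a value of $f$ on $\{f_p=f_{pp}=0\}$. Let $\Gamma$ be the support of the image of Lebesgue measure under $x\mapsto(x,v_E(x))$.

The distance from $v_E$ to $v_{E_1}$ and $v_{E_2}$ is bounded below by some $r>0$. Thus at each $(x,p)\in\Gamma$ we have $f(x,p)=E$, and $f_p(x,\cdot)\ge0$ on $[p-r,p+r]$. If $f_p(x,p)$ were zero, then $f_{pp}(x,p)$ would be zero too. Hence $f_p>0$ on $\Gamma$, and each vertical line meets $\Gamma$ in a finite nonempty set.

Suppose that $p_1<p_2$ are consecutive points of $\Gamma$ over some $x_0$. Choose $p_1<k<k'<p_2$ with $f(x_0,k)>E>f(x_0,k')$. On a small interval $J$ around $x_0$ these inequalities persist. There $v_E$ omits $[k,k']$ a.e., and it lies on each side of this interval on a set of positive measure.

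The subsolution property shows that $V_E(x)-kx$ has no local maximum in $J$. So $v_E<k$ to the left of some point $x_1\in J$, and $v_E>k'$ to the right. Then $V_E(x)-k'x$ has a local minimum at $x_1$, and the supersolution property gives $f(x_1,k')\ge E$. This is a contradiction.

Therefore $\Gamma$ is the graph of a continuous periodic function, on which $f_p>0$. The implicit function theorem gives a $C^2$ family $v(x,E')$ with $f(x,v(x,E'))=E'$ for $E'$ near $E$. These are steady states, and their means $Q(E')$ satisfy $F(Q(E'))=E'$. Since $F$ has slope $\rho$ near $Q(E)$,
\[
\int_0^1\frac{dx}{f_p(x,v(x,E'))}=Q'(E')=\frac1\rho.
\]
So $v$ is an isochronous band.
\end{proof}

\section{Proof of Theorem \ref{thmforced} for the forced equation}

\begin{proof}[Proof of Theorem \ref{thmforced}]
(i) Suppose that some solution does not converge to a steady state, and take $v_E$ from Proposition \ref{propband}. For a.e.\ $x$, the values $v_{E_1}(x)$ and $v_{E_2}(x)$ lie in the same maximal interval of monotonicity of $h$. There are finitely many such intervals, and by assumption $h'\ne0$ in their interiors.

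Let $\gamma_i$ be the corresponding inverse branches of $h$. Let $S_i$ be the set of $x\in[0,1]$ for which the $i$-th interval occurs. By Proposition \ref{propband}(i),
\begin{equation}\label{alg}
\sum_i\int_{S_i}\gamma_i(E-b(x))\,dx=\frac E\rho+\text{const},\qquad E_1<E<E_2.
\end{equation}
For a.e.\ $x\in S_i$, both $E_1-b(x)$ and $E_2-b(x)$ belong to the domain of $\gamma_i$. So the left side of \eqref{alg} is holomorphic near $E_0=(E_1+E_2)/2$.

Let $\Sigma$ be the union of the horizontal segments $c+[\min b,\max b]$, where $c$ runs over the finitely many complex critical values of $h$. There is a path that starts at $E_0$ and then runs to infinity in the open upper half-plane, avoiding $\Sigma$. Each function $\gamma_i(E-b(x))$ continues analytically along this path, with a radius of convergence that is uniform in $x$. Hence \eqref{alg} persists along the path.

The continued functions are roots of $h(\gamma)=E-b(x)$. So the left side of \eqref{alg} is $O(|E|^{1/\deg h})$ as $E\to\infty$. This is impossible, since $\deg h\ge2$.

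(ii) Let $j$ be a positive zero of the Bessel function $J_0$, and let $h$ be the inverse of the increasing analytic function
\[
\gamma(s)=s+\frac{\sin js}{2j}.
\]
Then $h$ is analytic and affine on no interval. The function $v(x,E)=\gamma(E-\cos2\pi x)$ satisfies $f(x,v)=E$ and
\[
\int_0^1\p_Ev\,dx=1+\tfrac12J_0(j)\cos jE=1.
\]
So $v$ is an isochronous band, and the first part of the proof of Theorem \ref{thmiff} gives the required solution.
\end{proof}

\appendix
\section{}

Here we verify the boundedness hypothesis of Theorems \ref{thmper} and \ref{thmsync} for polynomial fluxes. The proof uses the scaling argument of B\'enilan and Crandall \cite{BC}.

\begin{Thm}\label{thmbound}
Let $f=h(p)+b(x,t)$, where $h$ is a polynomial of degree $d\ge2$, and $b$ is bounded, Lipschitz and $1$-periodic in $x$. Then every bounded periodic datum gives a bounded solution.
\end{Thm}

\begin{proof}
Replacing $h$ by $h(P+\cdot)$, we may assume $P=0$. Put $K(t)=1+\|u(t)\|_\infty$. Comparison with space translates gives $K(t)\le K(s)+C(t-s)$, so the solution exists for all $t$. It suffices to prove that
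\begin{equation}\label{iter}
K(s+1)\le CK(s)^{1-1/d},
\end{equation}
with $C$ independent of $s$. We shift time so that $s=0$, write $K=K(0)$, and normalize $U(0,0)=0$. Then $|U(\cdot,0)|\le K$.

For $\mu>1$ close to $1$, the function $U^\mu(x,t)=\mu U(x,\mu^{d-1}t)$ solves \eqref{hj} with the flux
\[
\mu^dh(p/\mu)+\mu^db(x,\mu^{d-1}t).
\]
For $t\le2$ and $|p|\le CK$, this flux differs from $f$ by at most $C(\mu-1)K^{d-1}$, because the leading terms cancel. By comparison, $|U^\mu-U|\le C(\mu-1)K^{d-1}$ for $t\le2$. Letting $\mu\to1$ gives
\[
|U+(d-1)t\,\p_tU|\le CK^{d-1}\quad\text{a.e. for }0<t<2.
\]
Integrating $\p_t(t^{1/(d-1)}U)$, we find $|U|\le CK^{d-1}$. Hence $|\p_tU|\le CK^{d-1}$ for $\frac12<t<2$, and the equation gives $|h(u)|\le CK^{d-1}$ there. This proves \eqref{iter}.
\end{proof}

\end{document}
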